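\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Why are the spectral gaps small?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iosevich and Pedersen bounded the gaps between the frequencies of an
exponential frame for $L^2(D)$, $D\subset\R^n$, in terms of the frame
constants $A,B$ and the $\alpha$-dimensional Minkowski content $M$ of
$\partial D$. We give a short proof of their theorem, in which a single
integration replaces the dyadic decomposition. It shows that if
\[
R\ge \frac{\sqrt n}{2}\left(\frac{BM}{A|D|}\right)^{\frac1{n-\alpha}},
\]
then no cube of sidelength $2R$ is free of frequencies. An example shows how
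the content has to be understood when $\alpha>n-1$.
\end{abstract}

\maketitle

Fix a domain $D\subset\R^n$ with $0<|D|<\infty$ and a discrete set
$\Lambda\subset\R^n$. The system
$E_\Lambda=\{e^{2\pi i x\cdot\lambda}\}_{\lambda\in\Lambda}$ is a frame for
$L^2(D)$, with constants $0<A\le B$, when
\begin{equation}\label{frame}
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\hat f(\lambda)|^2\le B\|f\|_2^2,
\qquad f\in L^2(D).
\end{equation}
Here $f$ is extended by zero and
$\hat f(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\,dx$.

For bounded $D$, Landau's density theorem \cite{Lan} implies that all
sufficiently large cubes meet $\Lambda$. Iosevich and Pedersen \cite{IP}
determined a sufficient size in terms of $\partial D$. They cut frequency
space into dyadic shells and each shell into boxes, choose a translation of
$D$ for each box, estimate two sums over the box, and add up the results.
Iosevich and Kolountzakis \cite{IK} recovered the theorem for orthogonal bases
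from a counting formula, which rests on the same decomposition. They also
bounded the gaps in terms of a cube inscribed in $D$, but deduced that bound
from the theorem of \cite{IP}. The proof in this note does not decompose
frequency space at all, and it uses none of these results.

We fix some notation. Let $Q_R(\mu)=\mu+(-R,R)^n$, let $\triangle$ denote
symmetric difference, and put
$N(\epsilon)=|\{x\in\R^n: d(x,\partial D)<\epsilon\}|$. The upper Minkowski
content of $\partial D$ and its uniform version are
\[
|\partial D|_\alpha=\limsup_{\epsilon\downarrow0}
\frac{N(\epsilon)}{\epsilon^{n-\alpha}},
\qquad
|\partial D|^*_\alpha=\sup_{\epsilon>0}
\frac{\min\{N(\epsilon),2|D|\}}{\epsilon^{n-\alpha}}.
\]
For $\alpha<n$, each is finite exactly when
$N(\epsilon)=O(\epsilon^{n-\alpha})$ as $\epsilon\downarrow0$. The truncation
at $2|D|$ can only lower the supremum. It discards the large scales, at which
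$N(\epsilon)$ grows at least like $\epsilon^n$.

The theorem to be proved is as follows.

\begin{theorem}\label{main}
Let $D\subset\R^n$ be a domain with $0<|D|<\infty$, and suppose that
$N(\epsilon)=O(\epsilon^{n-\alpha})$ as $\epsilon\downarrow0$, where
$\alpha<n$. Let either
\begin{enumerate}
\item[(a)] $M=|\partial D|^*_\alpha$, or
\item[(b)] $\alpha=n-1$ and $M=|\partial D|_{\alpha}$.
\end{enumerate}
If $E_\Lambda$ is a frame for $L^2(D)$ with constants $A,B$, and
\begin{equation}\label{bound}
R\ge \frac{\sqrt n}{2}\left(\frac{BM}{A|D|}\right)^{\frac1{n-\alpha}},
\end{equation}
then $\Lambda\cap Q_R(\mu)\ne\emptyset$ for every $\mu\in\R^n$.
\end{theorem}

There are two cases because the content plays two roles in \cite{IP}. It is
defined there as an upper limit, but the proof of Lemma 8 of that paper uses it
to bound $N(\epsilon)/\epsilon^{n-\alpha}$ uniformly in $\epsilon$. Case (a) is
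the theorem with the uniform meaning, for all $\alpha$. Case (b) is the theorem
with the upper limit, for the only $\alpha$ at which that version has content
and is true: $\alpha<n-1$ cannot occur, by Lemma \ref{geometry}, and for
$\alpha>n-1$ it fails, by Example \ref{cantor}. One argument proves both cases.

The constant in \eqref{bound} depends only on $n$, as asserted in \cite{IP}.
Summation over dyadic shells by itself gives a constant containing the factor
$(1-2^{\alpha-n})^{-1/(n-\alpha)}$, which is unbounded as $\alpha\to n$.

The first example, adapted from \cite{IP}, shows that \eqref{bound} has the
right order for thin boxes.

\begin{example}
For $0<a\le1$ take $D=(0,a)\times(0,1)^{n-1}$ and
$\Lambda=a^{-1}\Z\times\Z^{n-1}$, so that $A=B=|D|=a$. There is an empty cube
with $R=1/(2a)$. Since $|\partial D|_{n-1}\le 4n$, case (b) says that there is
none with $R=2n^{3/2}/a$.
\end{example}

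The second shows that the star cannot be removed from (a), even if the constant
is allowed to depend on $\alpha$.

\begin{example}\label{cantor}
Let $n-1<\alpha<n$. Take the symmetric two-piece Cantor set $F_0\subset[0,1]$
of dimension $\alpha-n+1$, and put $F=F_0\times[0,1]^{n-1}$. This is a compact
null set whose $\epsilon$-neighborhood has measure comparable to
$\epsilon^{n-\alpha}$ for small $\epsilon$. Its upper Minkowski content $c$ is
therefore positive and finite. For $0<t<1/2$ let
\[
D_t=(-1/2,1/2)^n\setminus tF,
\]
an open set which is connected if $n\ge2$. The faces of the cube contribute
$O(\epsilon)=o(\epsilon^{n-\alpha})$ to $N(\epsilon)$. So $\partial D_t$ has
dimension exactly $\alpha$, and $|\partial D_t|_\alpha=ct^\alpha\to0$ as
$t\to0$. Yet $E_{\Z^n}$ is an orthonormal basis of $L^2(D_t)$ for every $t$, so
$A=B=|D_t|=1$, and $\Z^n$ misses a cube of sidelength $1$.
\end{example}

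The proof of Theorem \ref{main} turns on the inequality
\begin{equation}\label{key}
\sum_{\lambda\in\Lambda}(1-\cos 2\pi h\cdot\lambda)\,
|\widehat\chi_D(\lambda)|^2\le B\,|D\triangle(D+h)|,\qquad h\in\R^n.
\end{equation}
We integrate it against a probability density whose Fourier transform is
supported in the gap. Every cosine then disappears, and what remains on the
left is at least $A|D|$.

The idea of comparing $\chi_D$ with its translates is taken from \cite{IP},
where it is credited to Brandolini, Colzani and Travaglini \cite{BCT}.
Integrating $1-\cos$ against a weight is the classical way to prove Jackson's
inequality in $L^2$; see Chernykh \cite{Ch} and Yudin \cite{Yu}. Our weight is
the Bohman--Korovkin kernel of approximation theory. Averaging over
translations is also applied, one dyadic shell at a time, to indicator
functions on the torus in \cite[Lemma 5.1]{May}. What is added here is the
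observation that the frame property gives \eqref{key} on all of $\Lambda$ at
once, and that the gap makes its average exact.

We need two lemmas. The first is standard; compare \cite[Lemma 8]{IP} and
\cite{Ga}.

\begin{lemma}\label{geometry}
With $D$, $\alpha$ and $M$ as in Theorem \ref{main}, we have $\alpha\ge n-1$
and
\[
|D\triangle(D+h)|\le M|h|^{n-\alpha},\qquad h\in\R^n.
\]
\end{lemma}

\begin{proof}
Write $\omega(h)=|D\triangle(D+h)|$ and let $\epsilon>|h|$. If exactly one of
$x$ and $x-h$ lies in $D$, then the segment between them meets $\partial D$.
Hence $\omega(h)\le\min\{N(\epsilon),2|D|\}$, and letting
$\epsilon\downarrow|h|$ settles case (a).

The triangle inequality gives
$\omega(h)\le k\,\omega(h/k)\le kN(\epsilon/k)$ for $k=1,2,\dots$. Letting
$k\to\infty$ and then $\epsilon\downarrow|h|$, we get
$\omega(h)\le|\partial D|_{n-1}|h|$, which settles case (b). If $\alpha<n-1$,
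then $|\partial D|_{n-1}=0$ and so $\omega\equiv0$. This is impossible, since
$\omega(h)\to2|D|$ as $|h|\to\infty$.
\end{proof}

\begin{lemma}\label{keylemma}
The upper bound in \eqref{frame} implies \eqref{key}.
\end{lemma}

\begin{proof}
Let $S=D\setminus(D+h)$ and $T=(D+h)\setminus D$. Taking Fourier transforms in
$\chi_D-\chi_{D+h}=\chi_S-\chi_T$ gives
\[
(1-\cos2\pi h\cdot\lambda)\,|\widehat\chi_D(\lambda)|^2
=\tfrac12|\widehat\chi_S(\lambda)-\widehat\chi_T(\lambda)|^2
\le|\widehat\chi_S(\lambda)|^2+|\widehat\chi_{T-h}(\lambda)|^2,
\]
because $|\widehat\chi_T|=|\widehat\chi_{T-h}|$. Both $S$ and $T-h$ are subsets
of $D$, so the sum over $\Lambda$ is at most
$B(|S|+|T|)=B|D\triangle(D+h)|$.
\end{proof}

\section*{Proof of Theorem \ref{main}}

Let $\psi(x)=\prod_{j=1}^n\sqrt2\cos\pi x_j$ on $Q_{1/2}(0)$ and $\psi=0$
elsewhere, and put $K=|\hat\psi|^2$. By Plancherel's theorem, $\int K=1$,
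\[
\int|h|^2K(h)\,dh=\frac{\|\nabla\psi\|_2^2}{4\pi^2}=\frac n4,
\]
and
\[
\int K(h)\cos(2\pi h\cdot\xi)\,dh=\int\psi(x+\xi)\psi(x)\,dx=0
\quad\text{for }\xi\notin Q_1(0).
\]

Suppose that $\Lambda\cap Q_R(\mu)=\emptyset$. Replacing $f$ by
$e^{2\pi i\mu\cdot x}f$ shows that $\Lambda-\mu$ also satisfies \eqref{frame},
so we may assume $\mu=0$. Then $\lambda/R\notin Q_1(0)$ for every
$\lambda\in\Lambda$. Put $s=n-\alpha\in(0,1]$. The lower frame bound, Tonelli's
theorem, and the two lemmas applied to $h/R$ give
\begin{align*}
A|D|\le\sum_{\lambda\in\Lambda}|\widehat\chi_D(\lambda)|^2
&=\int\sum_{\lambda\in\Lambda}\Big(1-\cos\frac{2\pi h\cdot\lambda}{R}\Big)
|\widehat\chi_D(\lambda)|^2\,K(h)\,dh\\
&\le\frac{BM}{R^s}\int|h|^sK(h)\,dh
<BM\Big(\frac{\sqrt n}{2R}\Big)^s.
\end{align*}
The last step is Jensen's inequality for the strictly concave function
$t^{s/2}$. This contradicts \eqref{bound}.\qed

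\begin{remark}
In case (a) there is a second short argument, which gives a better power of
$B/A$. It is a Rayleigh quotient estimate, combined with the idea from
\cite{IK} of working in an inscribed cube. Suppose that $D$ contains an open
cube with center $x_0$ and sidelength $\ell$, and let
$f(x)=\psi((x-x_0)/\ell)$. With $\delta=d(0,\Lambda)$, apply \eqref{frame} to
$f$ and to its partial derivatives:
\[
4\pi^2\delta^2A\|f\|_2^2
\le\sum_{\lambda\in\Lambda}4\pi^2|\lambda|^2|\hat f(\lambda)|^2
=\sum_{j=1}^n\sum_{\lambda\in\Lambda}|\widehat{\partial_jf}(\lambda)|^2
\le B\|\nabla f\|_2^2=\frac{n\pi^2B}{\ell^2}\|f\|_2^2.
\]
After translating $\Lambda$, this says that
$d(\mu,\Lambda)\le\frac{\sqrt n}{2\ell}\sqrt{B/A}$ for all $\mu$. Equality
holds for the unit cube, $\Lambda=\Z^n$ and $\mu=(\frac12,\dots,\frac12)$. The
corresponding bound in \cite[Theorem 2]{IK} has $B/A$ in place of
$\sqrt{B/A}$.

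Now let $M=|\partial D|_\alpha^*$ and $\epsilon<(|D|/M)^{1/(n-\alpha)}$. Then
$N(\epsilon)<|D|$, so some point of $D$ is at distance at least $\epsilon$ from
$\partial D$, and we may take $\ell=2\epsilon/\sqrt n$. Therefore
\[
d(\mu,\Lambda)\le\frac n4\left(\frac BA\right)^{\frac12}
\left(\frac{M}{|D|}\right)^{\frac1{n-\alpha}},\qquad\mu\in\R^n.
\]
Since $n-\alpha\le1$, this gives case (a) again, with any constant larger than
$n/4$. It does not give case (b). Removing many tiny discs from a square
destroys all large inscribed squares, while changing the area and the perimeter
as little as we please.
\end{remark}

\begin{thebibliography}{BCT}

\bibitem[BCT]{BCT} L. Brandolini, L. Colzani and G. Travaglini,
\emph{Average decay of Fourier transforms and integer points in polyhedra},
Ark. Mat. \textbf{35} (1997), 253--275.

\bibitem[Ch]{Ch} N. I. Chernykh, \emph{On Jackson's inequality in $L_2$},
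Trudy Mat. Inst. Steklov. \textbf{88} (1967), 71--74.

\bibitem[Ga]{Ga} B. Galerne, \emph{Computation of the perimeter of measurable
sets via their covariogram. Applications to random sets}, Image Anal. Stereol.
\textbf{30} (2011), 39--51.

\bibitem[IK]{IK} A. Iosevich and M. N. Kolountzakis, \emph{A Weyl type formula
for Fourier spectra and frames}, Proc. Amer. Math. Soc. \textbf{134} (2006),
3267--3274; arXiv:math/0310349.

\bibitem[IP]{IP} A. Iosevich and S. Pedersen, \emph{How large are the spectral
gaps?}, Pacific J. Math. \textbf{192} (2000), 307--314; arXiv:math/0104094.

\bibitem[Lan]{Lan} H. J. Landau, \emph{Necessary density conditions for
sampling and interpolation of certain entire functions}, Acta Math.
\textbf{117} (1967), 37--52.

\bibitem[May]{May} A. Mayeli, \emph{Trace-defect bounds for discrete Fourier
concentration operators}, arXiv:2609.12226 (2026).

\bibitem[Yu]{Yu} V. A. Yudin, \emph{The multidimensional Jackson theorem in
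$L_2$}, Mat. Zametki \textbf{29} (1981), 309--315.

\end{thebibliography}

\end{document}
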